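\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\wbf}{\mathbf{w}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Mov}{\mathrm{Mov}}
\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\Hilb}[1]{\mathrm{Hilb}^{#1}}

\title[Lagrangian fibrations on Hilbert schemes]{Lagrangian fibrations on Hilbert schemes of K3 surfaces: a short proof of a theorem of Qin and Sawon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider a Hilbert scheme of points on a K3 surface of Picard rank one that is birational to a Lagrangian fibration. Qin and Sawon proved that, once the degree of the surface is large, the fibration is a morphism and the Hilbert scheme has no other hyperk\"ahler model. We give a short proof, in which one inequality replaces their analysis of seven cases, and we lower their bound on the degree. The same inequality decides exactly which of these Hilbert schemes are Lagrangian fibrations.
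\end{abstract}

\maketitle

\section{Introduction}
According to the Hyperk\"ahler SYZ Conjecture, rational Lagrangian fibrations on a compact hyperk\"ahler manifold are detected by divisor classes of square zero. Bayer and Macr\`i~\cite{BM14b} proved it for moduli spaces of sheaves on K3 surfaces. Throughout this paper, $S$ denotes a complex K3 surface whose Picard group is generated by an ample class $H$ of degree $H^2=2d$, and $N$ is a positive integer. Their result shows that $\Hilb{N+1}(S)$ is birational to a Lagrangian fibration exactly when $d/N$ is the square of a rational number $k/h$. Taking $k/h$ in lowest terms, this means that
\[
N=\Delta h^2,\qquad d=\Delta k^2,\qquad \Delta,h,k\in\Z^+,\qquad \gcd(h,k)=1.
\]

One can then ask whether the fibration is a morphism on the Hilbert scheme itself. For $h=1$ and $k\geqslant2$ it is, by work of Markushevich~\cite{Mar06} and Sawon~\cite{Saw07}, the latter using an argument of Yoshioka; see also~\cite[Section~10]{BM14a}. For general $h$, Ciliberto and Knutsen~\cite[Section~8]{CK14} found a numerical obstruction. Qin and Sawon showed that the answer is always positive in large degree.

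\begin{thm}[{\cite[Theorem~3.2 and Remark~3.3]{QS22}}]\label{QS}
If $\frac kh\geqslant\Delta(h-1)^2+\frac32$, then $\Hilb{N+1}(S)$ is a Lagrangian fibration, and it is the only hyperk\"ahler manifold in its birational class.
\end{thm}

Their proof turns a wall of the movable cone into a semicircle in a half plane of Bridgeland stability conditions. It attaches a Mukai vector to the wall by means of Bayer and Macr\`i's classification, and obtains further inequalities from a tilted heart. It then treats seven cases, according to the rank of that vector and the sign of a Mukai pairing. Our purpose is to give a much shorter proof, of a slightly stronger statement.

\begin{main}[=Theorem~\ref{asymp}]
If $\frac kh\geqslant\Delta\lfloor h/2\rfloor^2+\frac32$, then the movable cone of $\Hilb{N+1}(S)$ consists of a single chamber, and the conclusions of Theorem~\ref{QS} hold. In particular, they hold whenever $d/N$ is the square of a rational number that is at least $\frac{N+6}{4}$.
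\end{main}

Like Qin and Sawon, we start from the numerical conditions of~\cite{BM14b} on the Mukai vector $(a,-b,c)$ of a wall. We make no further use of stability conditions, and we distinguish no cases. One of the numerical conditions says that $c/N$ is within distance one of the integer $a$. Hence the polynomial $(x-a)(Nx-c)$ is non-negative at every integer $x$, and evaluating it at the integer nearest to $kb/h$ bounds $k$.

Parts of this computation have precedents. Completing the square as in Lemma~\ref{key} occurs, for $x=a$, in Cases~6 and~7 of~\cite{QS22}. Testing a quadratic polynomial at the integer nearest to its minimum is a device of Ciliberto and Knutsen, who apply it to Brill-Noether numbers in the proof of~\cite[Theorem~3.1]{CK14}. Moreover, the polynomial in their obstruction is the case $m=k$ of the one in Lemma~\ref{key}. They ask whether their obstruction is the only one. Reversing our argument gives a necessary and sufficient condition, which shows that it is not.

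Section~2 fixes notation and states the results that we quote. Section~3 contains the whole proof of the Main Theorem. Section~4, which is not needed for that proof, gives the converse and some examples.

\section{Setting}
Keep $\Delta$, $h$, $k$ as above, and put $X=\Hilb{N+1}(S)$. We identify the algebraic Mukai lattice of $S$ with $\Z^3$, the middle coordinate being the coefficient of $H$. The Mukai pairing is
\[
\big((a,b,c),(a',b',c')\big)=2dbb'-ac'-a'c.
\]
Then $X$ is the moduli space of stable sheaves with Mukai vector $\vbf=(1,0,-N)$, and $\vbf^2=2N$. The Mukai homomorphism $\theta:\vbf^\perp\to\NS(X)$ is an isometry for the Beauville-Bogomolov form~\cite{Yos01}. The classes $\tilde H=\theta(0,-1,0)$ and $B=\theta(-1,0,-N)$ form a basis of $\NS(X)$, and $\tilde H$ is the nef class that defines the Hilbert-Chow morphism. For real $\Gamma$, the class
\[
\tilde H-\Gamma B=\theta(\Gamma,-1,N\Gamma)
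\]
has square $2d-2N\Gamma^2$. Thus $h\tilde H-kB$ is a primitive class of square zero.

We use three results of Bayer and Macr\`i, which hold for all values of $\Delta$, $h$, $k$.

\begin{thm}[{\cite[Proposition~13.1(a), Theorem~12.1, and Theorem~1.5]{BM14b}}]\label{BM}\leavevmode
\begin{enumerate}[(a)]
\item The closed movable cone $\Mov(X)$ is spanned by $\tilde H$ and $h\tilde H-kB$.
\item The nef cone $\Nef(X)$ is one of the closed chambers into which the closed positive cone is cut by the walls $\theta(\vbf^\perp\cap\wbf^\perp)$, where $\wbf$ runs over the non-zero vectors in $\Z^3$ with $\wbf^2\geqslant-2$ and $|(\wbf,\vbf)|\leqslant N$.
\item A primitive nef divisor of square zero induces a Lagrangian fibration $X\to\PP^{N+1}$.
\end{enumerate}
\end{thm}

In~\cite{BM14b} the last condition of (b) reads $0\leqslant(\wbf,\vbf)\leqslant\vbf^2/2$. This gives the same walls, since $\wbf$ and $-\wbf$ have the same orthogonal complement. We call a wall \emph{interior} if it meets the interior of $\Mov(X)$, that is, if it contains a class $\tilde H-\Gamma B$ with $0<\Gamma<\frac kh$.

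\section{Proof of the Main Theorem}
We first show that an interior wall forces an inequality in which the rank of $\wbf$ no longer appears.

\begin{lem}\label{key}
If there is an interior wall, then some positive multiple $m$ of $k$ satisfies
\begin{equation}\label{star}
x\leqslant\Delta(hx-m)^2+1\qquad\text{for every integer }x\geqslant0.\tag{$*$}
\end{equation}
\end{lem}
\begin{proof}
Let $\wbf=(a,-b,c)\neq0$ define a wall through $\tilde H-\Gamma B$, where $0<\Gamma<\frac kh$. The two conditions of Theorem~\ref{BM}(b), and the orthogonality of $\wbf$ to $(\Gamma,-1,N\Gamma)$, read
\[
ac\leqslant db^2+1,\qquad |Na-c|\leqslant N,\qquad \Gamma(Na+c)=2db.
\]
Here $b\neq0$, since otherwise $c=-Na$ and $|2Na|\leqslant N$, which force $\wbf=0$. After changing the sign of $\wbf$ if necessary, we have $b>0$. Put $m=kb$. Then $db^2=\Delta m^2$, and the integer $Na+c=2db/\Gamma$ is strictly greater than $2dbh/k=2\Delta hm$.

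Since $a$ is an integer and $|a-c/N|\leqslant1$, no integer lies strictly between $a$ and $c/N$. Therefore, for every integer $x\geqslant0$,
\begin{align*}
0\leqslant(x-a)(Nx-c)&=Nx^2-(Na+c)x+ac\\
&\leqslant\Delta h^2x^2-(2\Delta hm+1)x+\Delta m^2+1\\
&=\Delta(hx-m)^2+1-x.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{asymp}
Assume that $\frac kh\geqslant\Delta\lfloor h/2\rfloor^2+\frac32$. Then there is no interior wall, so that $\Mov(X)=\Nef(X)$ is a single chamber. Consequently:
\begin{itemize}
\item the linear system of $h\tilde H-kB$ defines a Lagrangian fibration $X\to\PP^{N+1}$;
\item every birational map from $X$ to a compact hyperk\"ahler manifold is an isomorphism.
\end{itemize}
\end{thm}

\begin{rem}
We have $\lfloor h/2\rfloor\leqslant h-1$ for all $h\geqslant1$, with strict inequality for $h\geqslant3$. Thus Theorem~\ref{asymp} contains Theorem~\ref{QS}, including its explicit bound. The last sentence of the Main Theorem follows from $\Delta\lfloor h/2\rfloor^2\leqslant N/4$.
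\end{rem}

\begin{proof}[Proof of Theorem~\ref{asymp}]
Suppose that an interior wall exists. Take $m\geqslant k$ as in Lemma~\ref{key}, and let $x=\lfloor\frac mh+\frac12\rfloor$. The hypothesis gives $x\geqslant\Delta\lfloor h/2\rfloor^2+2$. But $hx-m$ is an integer of absolute value at most $h/2$, so \eqref{star} gives $x\leqslant\Delta\lfloor h/2\rfloor^2+1$. This is a contradiction.

The remaining assertions follow in the standard way. The chamber $\Nef(X)$ lies in $\Mov(X)$, whose interior meets no wall, so the two cones are equal. In particular $h\tilde H-kB$ is nef, and Theorem~\ref{BM}(c) provides the fibration.

Finally, let $f:X\dashrightarrow X'$ be birational, with $X'$ compact hyperk\"ahler. Then $X'$ is projective, being K\"ahler and Moishezon, and $f$ is an isomorphism in codimension one because both canonical bundles are trivial. So $f^*$ carries the ample cone of $X'$ to an open subset of $\Mov(X)=\Nef(X)$, and hence to ample classes. For an ample line bundle $L$ on $X'$, the map $f$ identifies the section rings of the ample bundles $L$ and $f^*L$, and it is therefore an isomorphism.
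\end{proof}

The theorem of Markushevich and Sawon is a special case.

\begin{cor}[\cite{Mar06,Saw07}]\label{MS}
If $d=Nk^2$ for an integer $k\geqslant2$, then $X$ is a Lagrangian fibration.
\end{cor}
\begin{proof}
Here $h=1$, and the hypothesis of Theorem~\ref{asymp} is $k\geqslant\frac32$.
\end{proof}

\begin{rem}
Walls can also be described by generalized Pell equations; see~\cite[Section~13]{BM14b} and~\cite[Lemma~2.5]{Cat19}. For $N=1$, Qin and Sawon note that factoring the equation reproves their theorem~\cite[Remark~4.2]{QS22}. For general $N$ the equation is
\[
(Na+c)^2-(2\Delta hm)^2=(\wbf,\vbf)^2-2N\wbf^2.
\]
The right side is at most $N^2+4N$, so comparing consecutive squares excludes interior walls when $\frac kh\geqslant\frac N4+1$. This is marginally better than our bound for even $h$. However, it does not give Theorem~\ref{QS} or Corollary~\ref{MS}, since for $h=1$ the threshold grows with $N$.
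\end{rem}

\section{Applications of the Proof}
Lemma~\ref{key} has a converse, so it also settles the values of $k$ below the bound.

\begin{prop}\label{exact}
The Hilbert scheme $X$ is a Lagrangian fibration if and only if no positive multiple $m$ of $k$ satisfies \eqref{star}.
\end{prop}
\begin{proof}
If no such multiple exists, then there is no interior wall by Lemma~\ref{key}, and we conclude as in Theorem~\ref{asymp}.

For the converse, let $a\in\Z$, $b\in\Z^+$, and $m=kb$. The vector
\[
\wbf_{a,b}=(a,-b,2\Delta hm+1-Na)
\]
is orthogonal to $(\Gamma,-1,N\Gamma)$ for $\Gamma=\frac kh\cdot\frac{2\Delta hm}{2\Delta hm+1}$, which lies strictly between $0$ and $\frac kh$. It satisfies
\[
\tfrac12\wbf_{a,b}^2=\Delta(ha-m)^2-a,\qquad(\wbf_{a,b},\vbf)=2Na-(2\Delta hm+1).
\]
Suppose that $m$ satisfies \eqref{star}, and let $a\geqslant0$ be an integer nearest to $\frac{2\Delta hm+1}{2N}$. Then $|(\wbf_{a,b},\vbf)|\leqslant N$, and \eqref{star} with $x=a$ gives $\wbf_{a,b}^2\geqslant-2$. So $\wbf_{a,b}$ defines an interior wall.

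An interior wall separates the nef class $\tilde H$ from $h\tilde H-kB$, which spans the only ray of square zero in $\Mov(X)$. Hence $X$ has no non-zero nef class of square zero. A Lagrangian fibration would give such a class, by pulling back an ample class from the base.
\end{proof}

The proof of Theorem~\ref{asymp} shows that \eqref{star} implies $\frac mh<\Delta\lfloor h/2\rfloor^2+\frac32$, so only finitely many multiples need to be tested.

\subsection{The case $\Delta=1$ and $h\leqslant3$}
Here \eqref{star} fails exactly when $|hx-m|\leqslant\sqrt{x-2}$ for some integer $x\geqslant2$, that is, when $m=2h$ or $m\geqslant3h-1$. By Proposition~\ref{exact}, the values of $k$ for which $X$ is not a Lagrangian fibration are
\begin{itemize}
\item $k=1$ for $\Hilb{2}(S)$,
\item $k=1$, $3$ for $\Hilb{5}(S)$,
\item $k=1$, $2$, $4$, $5$, $7$ for $\Hilb{10}(S)$.
\end{itemize}
These agree with the lists found in~\cite[Section~4]{QS22}.

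\subsection{The case of odd $h$}
\begin{prop}
If $h$ is odd, then the bound of Theorem~\ref{asymp} is optimal for every $\Delta$.
\end{prop}
\begin{proof}
Write $h=2r+1$ and $a=\Delta r^2+1$. The largest integer that violates the bound is $k=ha+r$, and it is coprime to $h$. For this $k$ we have $\wbf_{a,1}^2=-2$ and $|(\wbf_{a,1},\vbf)|=\Delta h(h-1)+1\leqslant N$. So there is an interior wall, and $X$ is not a Lagrangian fibration.
\end{proof}

\subsection{The case $\Delta=2$, $h=4$, and $k=15$}
In our notation, the necessary condition of~\cite[Section~8]{CK14} for $X$ to be a Lagrangian fibration is
\[
Nx^2-(2\Delta hk+1)x+d+1<0,\qquad\text{where }x=\left\lfloor\tfrac kh+\tfrac12\right\rfloor.
\]
The left side equals $\Delta(hx-k)^2+1-x$, so this condition tests only the multiple $m=k$.

\begin{prop}
If $H^2=900$, then $\Hilb{33}(S)$ satisfies the condition of Ciliberto and Knutsen, but it is not a Lagrangian fibration.
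\end{prop}
\begin{proof}
We have $N=32$ and $d=450$, so $(\Delta,h,k)=(2,4,15)$. Then $x=4$ and $\Delta(hx-k)^2+1-x=-1$. On the other hand, $\wbf_{8,2}=(8,-2,225)$ has square zero, and its pairing with $\vbf$ is $31\leqslant N$. It therefore defines an interior wall.
\end{proof}

\end{document}
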